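\documentclass[12pt]{amsart}

\usepackage[headings]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage{stmaryrd}
\usepackage{amsmath,amssymb,amsthm}

\title[Bounded functions and differential conditions]{Bounded functions on character varieties with arbitrary differential conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{\bf Question}

\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Kb}{\overline{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Gm}{\widehat{\mathbb{G}}_m}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\frY}{\mathfrak{Y}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frD}{\mathfrak{D}}
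\newcommand{\an}{\mathrm{an}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{abstract}
The character variety of Schneider and Teitelbaum is the inverse image of a line under the logarithm of a formal torus. By work of Berger--Sprang--Steingart and of Colovi\'c, its bounded functions are $p$-adic measures. We replace the line by any algebraic variety, its inclusion by any analytic map, and the torus by any $p$-divisible formal group over the integers of a $p$-adic field. We prove that the resulting space has the same bounded functions as the formal group if and only if it is geometrically connected.
\end{abstract}

\maketitle

\section{Introduction}
Fix a finite extension $K$ of $\Qp$ and a group $\Gamma\cong\Zp^d$. The continuous characters of $\Gamma$ are the points of an open polydisc $\frY$ over $K$. The ring $\OO(\frY)^\circ$ of analytic functions bounded by $1$ is the ring $o_K\llbracket\Gamma\rrbracket$ of integral measures. When $K=L$ and $\Gamma=o_L$, the characters that satisfy the Cauchy--Riemann equations form a curve $\frX\subseteq\frY$, the character variety of Schneider and Teitelbaum \cite{ST}.

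Teitelbaum asked whether $\OO(\frX)^\circ=o_L\llbracket o_L\rrbracket$, that is, whether the curve has no more bounded functions than the polydisc. Ardakov and Berger \cite{AB} gave several reformulations of this problem. Berger, Sprang and Steingart \cite{BSS} proved the equality for $[L:\Qp]=2$, by computing with the equation of $\frX$. Colovi\'c \cite{Col} proved it for every $L$. His proof uses the action of $o_L$ on $\frX$ and a theorem of Berger \cite{Ber}, which relies on the fact that $\frX$ becomes a Lubin--Tate disc over $\Cp$.

Character varieties defined by other homogeneous first order equations appear in \cite{KS} and \cite{GHH}. One can just as well impose equations of any order. For $a\in\Gamma$ let $\partial_a$ be the derivative in the direction $a$, and let $I$ be a radical ideal in the ring $K[\partial]$ of differential operators with constant coefficients. The characters killed by $I$ form a closed subvariety $\frX_I\subseteq\frY$. In general it is not a subgroup, and no uniformization is available.

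\begin{question}\label{question:main}
For which $I$ is the map $o_K\llbracket\Gamma\rrbracket\to\OO(\frX_I)^\circ$ an isomorphism?
\end{question}

Our first result is a complete answer.

\begin{theorem}\label{thm:torus}
The map $o_K\llbracket\Gamma\rrbracket\to\OO(\frX_I)^\circ$ is an isomorphism if and only if $\Spec(K[\partial]/I)$ is geometrically connected and $I$ contains no operator $\partial_a-c$ with $0\neq a\in\Gamma$ and $c\in K$.
\end{theorem}

For the Cauchy--Riemann equations, $\Spec(K[\partial]/I)$ is a line with a coordinate $t$ such that $\partial_a=at$. We thus recover the theorems of \cite{BSS} and \cite{Col}. Other examples on $\Zp^2$ are given by the operators $\partial_1-\partial_2^2$, $\partial_1^2+\partial_2^2-1$ and $\partial_1\partial_2$.

Theorem \ref{thm:torus} is the case $\GG=\Hom(\Gamma,\Gm)$ of a result on $p$-divisible formal groups. Let $\GG$ be such a group over $o_K$, with ring of functions $\Lambda\cong o_K\llbracket x_1,\dots,x_d\rrbracket$, generic fibre $\frY$, Lie algebra $\frg$ and logarithm $\log\colon\frY\to\frg$. Let $X$ be an algebraic variety over $K$, possibly singular or reducible, and let $u\colon X^\an\to\frg$ be any rigid analytic map. We put
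\[
\frX:=X^\an\times_{\frg}\frY=\{(x,y): u(x)=\log y\}.
\]
We call $u$ \emph{nondegenerate} if, for every non-zero homomorphism $\GG\to\GG''$ of $p$-divisible formal groups over $o_K$, the composite $X^\an\to\frg\to\frg''$ is not constant.

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item the map $\Lambda\to\OO(\frX)^\circ$ is an isomorphism,
\item $\frX$ is geometrically connected,
\item $X$ is geometrically connected and $u$ is nondegenerate.
\end{enumerate}
\end{theorem}

We outline the proof that (3) implies (1). The space $\frX$ is a covering of $X^\an$ whose group is the torsion subgroup $T$ of $\frY$. Harmonic measure on curves in $X$ defines random walks on $T$. Because $T$ is abelian, these walks forget their starting point. This yields a way of going to infinity in one fibre along which every bounded function approaches its supremum. The limiting direction generates a subgroup $\GG'$ of $\GG$. The ramification of the fields of definition of torsion points then shows that traces over $\GG'[p^m]$ are as divisible by $p$ on $\OO(\frX)^\circ$ as on $\Lambda$, up to a constant. By compactness, the theorem for $\GG$ follows from the theorem for $\GG/\GG'$.

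The random walk argument adapts the method of Lyons and Sullivan \cite{LS} for coverings of manifolds, together with the theorem of Choquet and Deny \cite{CD}. It takes the place of Berger's theorem on analytic boundaries. For a torus, the idea of reading the trace at a torsion point as a cyclotomic trace is the one used by Colovi\'c \cite{Col}. For other groups we use Fontaine's integration of differential forms instead.

As an application, we show that $p$-adic interpolation can be checked in one group of variables at a time.

\begin{theorem}\label{thm:separate}
Let $\GG_1,\dots,\GG_k$ be $p$-divisible subgroups of $\GG$ whose torsion groups $T_i$ generate $T$. Let $\Phi\colon T\to o_{\Kb}$ be Galois equivariant. Suppose that for all $i$ and all $\chi\in T$, the function $\eta\mapsto\Phi(\chi+\eta)$ on $T_i$ is given by a power series on $\GG_i$ with coefficients in $o_{\Cp}$. Then $\Phi$ is given by an element of $\Lambda$.
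\end{theorem}

In section \ref{sec:remarks} we discuss the hypotheses of Theorem \ref{thm:main}.

\section{Notation and Preliminaries}\label{sec:notation}
We write $G_K$ for the absolute Galois group of $K$, and normalize $|p|=p^{-1}$ and $v(p)=1$. A variety is a reduced separated scheme of finite type. A space is geometrically connected if it is non-empty and connected over every finite extension of $K$.

The group law of $\GG$ is written additively. We put $T=\GG[p^\infty](\Kb)$ and denote the Tate module by $T_p\GG$. Since $\Lambda=\varprojlim\OO(\GG[p^n])$, an element of $\Lambda$ is determined by its values on $T$. By a $p$-divisible subgroup we mean a closed one, so that the quotient is again a $p$-divisible formal group. We use the following fact from the proof of \cite[Proposition 12]{Tate}.

\begin{enumerate}
\item[(T)] If $T'\subseteq T$ is a divisible $G_K$-stable subgroup, there is an isogeny $\GG\to\GG_1$ over $o_K$ which maps $T'$ onto the torsion group of a $p$-divisible subgroup of $\GG_1$.
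\end{enumerate}

Let $\frg_0\subseteq\frg$ be a small closed polydisc on which $\exp$ is a section of $\log$. Then $\{y: p^ny\in\exp(\frg_0)\}$ is a finite \'etale $T[p^n]$-torsor over $p^{-n}\frg_0$. Hence $\frX\to X^\an$ is an \'etale $T$-torsor, and over each affinoid it is induced from a finite one. In particular $\frX$ is reduced. Suppose that $\GG\to\GG''$ is an isogeny or the quotient by a $p$-divisible subgroup, and let $\frX''$ be the space attached to $X^\an\to\frg''$. Then the functions on $\frX''$ are the functions on $\frX$ that are invariant under $\ker(T\to T'')$. For a bounded function $g$ on $\frX_{\Cp}$ we write $\norm{g}$ for its supremum norm. It can be computed on the dense set $\frX(\Kb)$.

A \emph{curve in $X$} is a morphism $Y\to X_{\Kb}$ from a smooth connected affine curve over $\Kb$. If $X$ is geometrically connected, any two points of $X(\Kb)$ are joined by a finite chain of curves. A bounded function on $Y_{\Cp}^\an$ extends over the punctures and is therefore constant. So $\OO(X^\an)^\circ=o_K$ in this case.

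Let $\frX_Y$ be the pullback of $\frX$ to $Y_{\Cp}^\an$. The abelian group $T$ permutes its connected components transitively, so they all have the same stabilizer $T_Y$. The sum $T^0$ of the groups $T_Y$ over all curves in $X$ is $G_K$-stable.

\begin{lemma}\label{lem:generate}
Let $X$ be geometrically connected. A homomorphism $\GG\to\GG''$ kills $T^0$ if and only if $X^\an\to\frg''$ is constant. The map $u$ is nondegenerate if and only if $T^0=T$.
\end{lemma}
\begin{proof}
Let $W$ be a component of some $\frX_Y$. If $T_Y$ is killed, then $W\to\frY''$ descends to a map from $Y^\an_{\Cp}$ to a polydisc, which is constant. So if $T^0$ is killed, $X^\an\to\frg''$ is constant on every curve, and hence constant. Conversely, if it is constant, then $W$ maps into a fibre of the logarithm. This fibre is discrete, so $W$ maps to a point and $T_Y$ is killed.

It remains to find a non-zero homomorphism killing $T^0$ when $T^0\neq T$. The maximal divisible subgroup $T'$ of $T^0$ contains $p^jT^0$ for some $j$. By (T) there is a non-zero homomorphism killing $T'$, and we multiply it by $p^j$.
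\end{proof}

Suppose that $\GG=\Hom(\Gamma,\Gm)$. Then $\frg=\Spec K[\partial]$ and $\frX_I$ is the space attached to $X=\Spec(K[\partial]/I)$. Every proper subgroup of $T$ is killed by some non-zero $a\in\Gamma$. By Lemma \ref{lem:generate}, nondegeneracy therefore means that no $\partial_a$ with $a\neq0$ is constant on $X$. So Theorem \ref{thm:torus} is a special case of Theorem \ref{thm:main}.

Two implications of Theorem \ref{thm:main} are easy. If (1) holds, the ring of bounded functions on $\frX_{K'}$ is the domain $\Lambda\otimes_{o_K}K'$ for every finite $K'/K$, and (2) follows. If (2) holds, then $X$ is geometrically connected. If moreover $X^\an\to\frg''$ is constant, then $\frX$ maps to a single point of $\frY''$. So $\GG\to\GG''$ kills $T$ and is zero. This gives (3).

\emph{Until the end of section \ref{sec:general} we assume (3).} By Lemma \ref{lem:generate} this condition is preserved by finite extensions of $K$, while (1) descends by taking Galois invariants. We may thus assume that $\frX$ has a $K$-point. After a translation in $\frY$, this point is $(x_0,0)$ with $u(x_0)=0$. We identify the fibre of $\frX$ over $x_0$ with $T$. In particular $\Lambda$ injects into
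\[
B:=\OO(\frX)^\circ.
\]
We have seen that $B=\Lambda$ if $\GG=0$. We assume $\GG\neq0$ and argue by induction on $\dim\GG$. Note that (3) passes to the quotients of $\GG$.

\section{The supremum norm}\label{sec:norm}
In this section we show that the supremum norm is a limit of absolute values at points of $T$.

We regard curves over $\Cp$ as Berkovich spaces and use their basic potential theory \cite[Chapters 2 and 3]{Thu}; see also \cite{BPR} for skeleta and the slope formula. Let $U$ be a strictly affinoid domain in a smooth curve. Its boundary $\partial U$ is finite. For $b\in\partial U$ there is a unique continuous function $h_b$ on $U$ which is harmonic on $U\setminus\partial U$, equal to $1$ at $b$ and equal to $0$ on the rest of $\partial U$. It factors through the retraction to a skeleton, where it is harmonic in the sense of metric graphs. Harmonic functions satisfy the maximum principle and are stable under pullback. We have $h_b\geq0$ and $\sum_bh_b=1$. Since $\log|g|$ is subharmonic, Jensen's inequality gives
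\begin{equation}\label{eq:submean}
|g(z)|\leq\sum_{b\in\partial U}h_b(z)\,|g(b)|\qquad(g\in\OO(U),\ z\in U).
\end{equation}

\begin{lemma}\label{lem:walk}
Let $Y$ be a curve in $X$ and let $a\in Y(\Kb)$. There are probability measures $\nu_1,\nu_2,\dots$ on $T$ with the following property. If $y,y'\in\frX_Y(\Cp)$ lie in the same component and $y$ lies over $a$, then there are real numbers $\epsilon_k\to0$ such that
\[
|g(y')|\leq\sum_{\chi\in T}\nu_k(\chi)\,|g(y+\chi)|+\epsilon_k\qquad\text{for all }g\in\OO(\frX_Y)^\circ.
\]
\end{lemma}
\begin{proof}
By translation it suffices to treat one point $y$ over $a$. Let $W$ be its component, a $T_Y$-torsor over $Y^\an_{\Cp}$. Choose an open disc around $a$ over which $W$ is trivial. Inside it, choose closed discs $D\subset D'$ centred at $a$ whose radii have ratio $p$. Let $\xi,\xi'\in W$ be the Gauss points of their lifts through $y$. For $g\in\OO(\frX_Y)^\circ$ and $\chi\in T_Y$ put
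\[
\phi(\chi)=|g(\xi+\chi)|,\qquad\phi'(\chi)=|g(\xi'+\chi)|,
\]
so that $0\leq\phi\leq\phi'\leq1$.

\textit{Claim:} For each $z\in W$ there is a probability measure $\mu_z$ on $T_Y$, independent of $g$, with $|g(z)|\leq\mu_z(\phi)$. One can take $\mu_{\xi'}$ to have full support.

\textit{Proof of the Claim:} If $z$ lies over $D$, take a Dirac measure. Otherwise, choose disjoint open unit discs around the punctures of $Y$, away from $D'$. Let $Y_n$ be the affinoid obtained from $Y^\an_{\Cp}$ by removing the open discs of radius $p^{-n}$ around the punctures and the open residue disc of $a$ in $D$. Its inverse image in $W$ is a disjoint union of affinoids, finite over $Y_n$. The points $\xi+\chi$ are among their boundary points. Let $h_{n,\chi}$ be the harmonic function attached to $\xi+\chi$. By the maximum principle it increases with $n$, and we put $\mu_z(\chi)=\lim_nh_{n,\chi}(z)$.

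The sum $\sum_\chi h_{n,\chi}$ is the pullback of the function $h_n$ on $Y_n$ attached to the Gauss point of $D$. A skeleton of $Y_n$ consists of a fixed finite connected graph $\Sigma$ and one segment of length $n$ for each puncture. On these segments the slope of $h_n$ is at most $1/n$ in absolute value. So $\lim_n h_n$ is harmonic on the graph $\Sigma$ away from the Gauss point of $D$, where it equals $1$. Hence $h_n\to1$ pointwise. By monotone convergence $\mu_z$ has total mass $1$, and \eqref{eq:submean} gives $|g(z)|\leq\mu_z(\phi)$ in the limit.

An injective path in $W$ from $\xi'$ to $\xi'+\chi$ meets no lift of $D$, because such a lift is attached to the rest of $W$ at a single point. We prolong it to $\xi+\chi$. For large $n$ the resulting path lies over the interior of $Y_n$, except for its endpoint. The maximum principle then gives $h_{n,\chi}(\xi')>0$. This proves the claim.

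Put $\mu=\mu_{\xi'}$ and $P\phi(\chi)=\sum_\eta\mu(\eta)\phi(\chi+\eta)$. The claim, applied to the translates of $g$, gives $\phi\leq\phi'\leq P\phi$. Define
\[
\nu_k=\frac1k\sum_{j=0}^{k-1}\mu^{*j}.
\]
Let $H\subseteq T_Y$ be a finite subgroup. As $\mu$ has full support, it dominates $\alpha$ times the uniform probability measure on $H$ for some $\alpha>0$. Since $T_Y$ is abelian, $\mu^{*j}$ is the sum of an $H$-invariant measure and a measure of mass $(1-\alpha)^j$. Every $\eta\in T_Y$ lies in such an $H$, so $\norm{\delta_\eta*\nu_k-\nu_k}_{\ell^1}\to0$. By dominated convergence, $\epsilon_k':=\norm{\mu_{y'}*\nu_k-\nu_k}_{\ell^1}\to0$. Using $\phi\leq P\phi$ we get
\begin{equation}\label{eq:gauss}
|g(y')|\leq\mu_{y'}(\phi)\leq(\mu_{y'}*\nu_k)(\phi)\leq\nu_k(\phi)+\epsilon_k'.
\end{equation}

Finally, expand $g$ as a power series around $y+\chi$. Either the constant term realizes the norm $\phi(\chi)$, or $\phi'(\chi)\geq p\,\phi(\chi)$. In both cases
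\[
\phi(\chi)\leq|g(y+\chi)|+\phi'(\chi)-\phi(\chi)\leq|g(y+\chi)|+(P\phi-\phi)(\chi).
\]
The sum $\nu_k(P\phi-\phi)$ telescopes and is at most $1/k$. Together with \eqref{eq:gauss}, this proves the lemma with $\epsilon_k=\epsilon_k'+1/k$.
\end{proof}

We call an ultrafilter $\omega$ on $T$ \emph{norming} if $\norm{g}=\lim_\omega|g(\chi)|$ for every bounded function $g$ on $\frX_{\Cp}$.

\begin{proposition}\label{prop:norming}
A norming ultrafilter exists. In particular, the supremum norm is multiplicative, and a bounded function on $\frX_{\Cp}$ is determined by its values on $T$.
\end{proposition}
\begin{proof}
Let $y_0\in\frX(\Kb)$, let $F\subset T$ be finite, and let $\epsilon>0$. We first construct a probability measure $\nu$ on $T$ with
\begin{equation}\label{eq:chain}
|g(y_0+\eta)|\leq\sum_{\chi\in T}\nu(\chi)\,|g(\chi)|+\epsilon\qquad\text{for all }\eta\in F\text{ and all }g\text{ with }\norm{g}\leq1.
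\end{equation}
By Lemma \ref{lem:generate} there is a chain of curves $Y_1,\dots,Y_s$, leading from the image of $y_0$ in $X$ to $x_0$, such that $F\subseteq T_{Y_1}+\dots+T_{Y_s}$. Lift it to points $y_0,y_1,\dots,y_s$ of $\frX$, where $y_{i-1}$ and $y_i$ come from the same component of $\frX_{Y_i}$ and $y_s\in T$. Write $\eta\in F$ as $\sum\eta_i$ with $\eta_i\in T_{Y_i}$. The points $y_i+\eta_{i+1}+\dots+\eta_s$ form another lift of the same chain, leading from $y_0+\eta$ to $y_s$. Apply Lemma \ref{lem:walk} to each step and to all translates of $g$, with $k$ so large that each error is at most $\epsilon/s$. The $s$ measures that occur do not depend on $\eta$. Their convolution, translated by $y_s$, satisfies \eqref{eq:chain}.

Taking $F=\{0\}$ and varying $y_0$ gives $\norm{g}=\sup_T|g|$. Now let $g_1,\dots,g_l$ be non-zero bounded functions, scaled so that $1-\epsilon<\norm{g_i}\leq1$. Take $y_0=0\in T$, and choose $F$ such that each $|g_i|$ exceeds $1-\epsilon$ somewhere on $F$. By \eqref{eq:chain}, the $\nu$-average of $\sum_i(1-|g_i|)$ is less than $2l\epsilon$. So there is $\chi\in T$ with $|g_i(\chi)|>1-2l\epsilon$ for all $i$. Thus the sets $\{\chi:|g(\chi)|>c\norm{g}\}$, for $g\neq0$ and $c<1$, have the finite intersection property. Any ultrafilter containing them is norming.
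\end{proof}

A norming ultrafilter $\omega$ is not principal, since some non-zero bounded function vanishes at any given point of $T$. So if $p^{N(\chi)}$ denotes the order of $\chi$, then $N(\chi)\to\infty$ along $\omega$. Choose a primitive vector $e_\chi\in T_p\GG$ whose $N(\chi)$-th component is $\chi$. The limit
\[
e=(e_m)_{m\geq0}:=\lim_\omega e_\chi\in T_p\GG
\]
is primitive and independent of the choices. We call it the \emph{direction} of $\omega$. For each $m$, we have
\begin{equation}\label{eq:direction}
p^{N(\chi)-m}\chi=e_m\qquad\text{for $\omega$-almost all }\chi.
\end{equation}
For $\gamma\in G_K$ the ultrafilter $\gamma\omega$ is again norming, with direction $\gamma e$.

\section{The multiplicative case}\label{sec:mult}
We begin with the induction step, which is valid for any $\GG$. Let $\GG'\subseteq\GG$ be a $p$-divisible subgroup of dimension $r$, with torsion group $T'$. For a function $f$ on $\frX$ put
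\[
(\Tr_mf)(y)=\sum_{\eta\in T'[p^m]}f(y+\eta).
\]

\begin{lemma}\label{lem:criterion}
Suppose that Theorem \ref{thm:main} holds for $\GG/\GG'$, and that there is an integer $c\geq0$ with $\norm{\Tr_mf}\leq p^{c-mr}$ for all $f\in B$ and all $m\geq1$. Then $B=\Lambda$.
\end{lemma}
\begin{proof}
The ring $\Lambda$ is finite free over $\Lambda_m=\OO(\GG/\GG'[p^m])$, and it is a relative complete intersection. Its different is therefore generated by the Jacobian determinant \cite[Appendix]{MR}. We compute this determinant on invariant differentials, where the cokernel is the cotangent module $(o_K/p^m)^r$ of $\GG'[p^m]$. So the different is $(p^{mr})$. Thus if $(b_i)$ is a basis of $\Lambda$ over $\Lambda_m$, its dual basis $(b_i^*)$ for the trace form lies in $p^{-mr}\Lambda$.

Let $B_m\subseteq B$ be the subring of $T'[p^m]$-invariant functions. The map $\frX\to\frX/T'[p^m]$ is a base change of $\frY\to\frY/T'[p^m]$. Hence $f=\sum_ib_i\Tr_m(b_i^*f)$ for all $f\in B$, and the hypothesis gives
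\begin{equation}\label{eq:span}
p^cB\subseteq\Lambda\cdot B_m\qquad\text{for all }m.
\end{equation}

Equip $B$ with the topology of uniform convergence on affinoids. As $\frX$ is closed in $X^\an\times\frY$, it has an admissible covering by affinoids $U$, each relatively compact in a larger affinoid $U'$. The restriction maps $\OO(U')\to\OO(U)$ are completely continuous \cite{Kie}, and $K$ is locally compact. So $B$ is compact. The $B_m$ form a decreasing sequence of closed subrings. Their intersection is the ring of $T'$-invariant elements of $B$, which is $\OO(\GG/\GG')\subseteq\Lambda$ by assumption.

Let $B(n)$ be the set of $f\in B$ whose restriction to $T[p^n]$ lies in the lattice $\OO(\GG[p^n])$. This is an open subring containing $\Lambda$. By compactness it contains $B_m$ for large $m$, and by \eqref{eq:span} it contains $p^cB$. This holds for all $n$, so every element of $p^cB$ agrees on $T$ with an element of $\Lambda$. Proposition \ref{prop:norming} gives $p^cB\subseteq\Lambda$. If $f\in B$, then $p^cf^j\in\Lambda$ for all $j\geq1$. Since the Gau{\ss} norm is multiplicative, $f\in\Lambda$.
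\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in the multiplicative case]
Let $\GG=\Hom(\Gamma,\Gm)$, and let $\omega$ be a norming ultrafilter with direction $e$. The line $\Zp e$ is the Tate module of a subgroup $\GG'\cong\Gm$. The theorem holds for the torus $\GG/\GG'$ by induction.

Put $K_n=K(\mu_{p^n})$ and $\delta=v(\frD_{K/\Qp})$, where $\frD$ denotes the different. Then $n-1\leq v(\frD_{K_n/\Qp})\leq n+\delta$. So for $N>m$ the different of $K_N/K_{N-m}$ has valuation at least $m-1-\delta$. The trace of an integer in this extension therefore has valuation at least $m-2-\delta$.

Let $f\in B$. If $\chi$ satisfies \eqref{eq:direction} and $N=N(\chi)>m$, then
\[
(\Tr_mf)(\chi)=\sum_{j\bmod p^m}f\big((1+jp^{N-m})\chi\big).
\]
The Galois group of $K_N/K_{N-m}$ permutes the points in this sum freely, and $f$ is defined over $K$. So the sum is a sum of traces of integers of $K_N$. Passing to the limit along $\omega$ gives $\norm{\Tr_mf}\leq p^{2+\delta-m}$, and Lemma \ref{lem:criterion} applies.
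\end{proof}

This completes the proof of Theorem \ref{thm:torus}.

\section{The general case}\label{sec:general}
For general $\GG$, the Galois orbit of $e$ generates a subgroup $\GG'$ whose dimension $r$ may exceed $1$. A single arithmetic trace gains only a factor $p^m$, whereas we need $p^{mr}$. We will instead obtain one derivation from each conjugate of $\omega$, and combine $r$ of them by the following lemma. It is a form of the usual relation between differents and differentials, cf.\ \cite[\S6.3]{GR}.

\begin{lemma}\label{lem:different}
Let $E$ be a field with an absolute value extending that of $\Kb$. Let $F$ be the fixed field of a finite $p$-group of isometric $\Kb$-automorphisms of $E$, and put $\tau=\sup_{z\neq0}|\Tr_{E/F}z|/|z|$. Then any $\alpha_1,\dots,\alpha_r\in\Omega_{o_E/o_F}$ satisfy a relation $\sum c_i\alpha_i=0$ with $c_i\in o_E$ and $\max_i|c_i|^r\geq\tau/p$.
\end{lemma}
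\begin{proof}
Choose a tower $F=F_0\subset\dots\subset F_s=E$ of cyclic extensions of degree $p$, and $\lambda\in\Kb$ with $0<|\lambda|<1$. Let $\sigma$ generate the group of $F_j/F_{j-1}$, and let $\rho_j$ be the operator norm of $\sigma-1$. A primitive $p$-th root of unity is an eigenvalue of $\sigma$, so $\rho_j^{p-1}\geq|p|$. The trace of $F_j/F_{j-1}$ is congruent to $(\sigma-1)^{p-1}$ modulo $p\mathbb{Z}[\sigma]$, so it has norm at most $\rho_j^{p-1}$. In particular $\tau\leq\prod_j\rho_j^{p-1}$.

Since $|\Kb^\times|$ is dense, there is $y_j\in o_{F_j}$ with $|\sigma y_j-y_j|^{p-1}\geq|\lambda|\rho_j^{p-1}$. Its minimal polynomial $P_j$ has coefficients in $o_{F_{j-1}}$, and $|P_j'(y_j)|=|\sigma y_j-y_j|^{p-1}$. The basis dual to $1,y_j,\dots,y_j^{p-1}$ lies in $P_j'(y_j)^{-1}o_{F_{j-1}}[y_j]$. The bound for the trace therefore gives
\[
\lambda\,o_{F_j}\subseteq o_{F_{j-1}}[y_j].
\]
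Put $M_j=\sum_{i\leq j}o_E\,dy_i\subseteq\Omega_{o_E/o_F}$. By induction, $\lambda^jd(o_{F_j})\subseteq M_j$. Differentiating $P_j(y_j)=0$ then gives $\lambda^{j-1}P_j'(y_j)\,dy_j\in M_{j-1}$. So $M_s$ is a quotient of $M=o_E^s/Ao_E^s$ for a triangular matrix $A$ with $|\det A|\geq|\lambda|^{s^2}\tau$.

Lift the elements $\lambda^s\alpha_i\in M_s$ to $M$, and let $R$ be the kernel of the resulting map $o_E^r\to M$. Since $o_E$ is a valuation ring, $R$ is free of rank $r$. As $o_E^r/R$ embeds in $M$, the determinant of a basis of $R$ divides $\det A$. Hence $R$ contains a vector $(c_i')$ with $\max|c_i'|^r\geq|\det A|$. Take $c_i=\lambda^sc_i'$, with $|\lambda|$ close enough to $1$.
\end{proof}

We recall three results of Fontaine.

\begin{enumerate}
\item[(F1)] There is an $o_{\Kb}$-linear isomorphism $\Omega_{o_{\Kb}/o_K}\cong\Kb/o_{\Kb}$ \cite[\S1]{Fon82}. We fix one. If $M/K$ is finite and $z\in o_M$, then $dz$ is killed by $\frD_{M/K}$.
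\item[(F2)] For an invariant differential $\alpha=\sum a_i\,dx_i$ on $\GG$ and $\chi\in T$, put $\chi^*\alpha=\sum a_i(\chi)\,d(x_i(\chi))$. The formula $e_n^*\alpha=p^{-n}\langle e,\alpha\rangle$ in $\Kb/o_{\Kb}=\Cp/o_{\Cp}$ defines a bilinear pairing $\langle e,\alpha\rangle\in o_{\Cp}$, functorial in $\GG$. The induced map $T_p\GG\otimes_{\Zp}\Cp\to\frg\otimes_K\Cp$ is surjective \cite[\S5]{Fon82}.
\item[(F3)] Let $J$ be a finite flat commutative group scheme over $o_K$ killed by $p^n$, and let $e_K$ be the ramification index of $K$. The upper ramification groups $G_K^w$ with $w>e_K(n+\frac1{p-1})-1$ act trivially on $J(\Kb)$. Any finite Galois extension $M/K$ on which they act trivially has $v(\frD_{M/K})\leq n+\frac1{p-1}$ \cite[Th\'eor\`eme A and \S1]{Fon85}.
\end{enumerate}

Let $K'/K$ be a finite Galois extension. By (F3), once $n$ is large enough in terms of $K'$, we have
\begin{equation}\label{eq:ram}
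p^{n+1}dz=0\qquad\text{for all integers $z$ of }K'(J(\Kb)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} in the general case]
Let $\omega$ be a norming ultrafilter with direction $e$. Let $T'\subseteq T$ be the divisible subgroup corresponding to the $\Qp$-span of the orbit $G_Ke$.

We may replace $\GG$ by the target of an isogeny $\GG\to\GG_1$. Indeed, if the theorem holds for $\GG_1$, the dual basis formula in the proof of Lemma \ref{lem:criterion} gives $p^cB\subseteq\Lambda$ for some $c$, and hence $B=\Lambda$. The image of $\omega$ is norming for $\GG_1$, and its direction spans the same $\Qp$-line. By (T) we may thus assume that $T'$ is the torsion group of a $p$-divisible subgroup $\GG'$, of dimension $r\geq1$. The theorem holds for $\GG/\GG'$ by induction. It remains to prove the trace estimate of Lemma \ref{lem:criterion}.

By Proposition \ref{prop:norming}, the supremum norm is an absolute value on the fraction field $\mathcal{E}$ of the ring of bounded functions on $\frX_{\Cp}$. Let $E\subseteq\mathcal{E}$ be the fraction field of $B\otimes_{o_K}\Kb$. The group $T'[p^m]$ acts faithfully and isometrically on $E$. Its fixed field $E_m$ is the fraction field of $B_m\otimes_{o_K}\Kb$.

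Choose invariant differentials $\alpha_1,\dots,\alpha_r$ on $\GG$ which restrict to a basis of those on $\GG'$. Using their expressions $\sum a_i\,dx_i$, we regard them as elements of $\Omega_{o_E/o_{E_m}}$.

\textit{Claim:} If $\sum c_i\alpha_i=0$ in $\Omega_{o_E/o_{E_m}}$, then $\norm{\sum_ic_i\langle e,\alpha_i\rangle}\leq p^{2-m}$ in $\mathcal{E}$.

\textit{Proof of the Claim:} Let $C_\omega$ be the ring of bounded families $(z_\chi)_{\chi\in T}$ in $\Cp$, modulo those that tend to $0$ along $\omega$. It is a field with absolute value $\lim_\omega|z_\chi|$. Evaluation at the points of $T$ embeds $\mathcal{E}$ isometrically in $C_\omega$.

Let $a\in o_E$. For $\omega$-almost all $\chi$ we have $pa(\chi)\in o_{\Kb}$. We lift $d(pa(\chi))$ to $\Kb$ by (F1), and define
\[
\partial a=\Big(p^{N(\chi)-1}\,d(pa(\chi))\Big)_\chi.
\]
The function $a$ is defined over a finite Galois extension $K'$ of $K$, so $a(\chi)$ lies in $K'(T[p^{N(\chi)}])$. By \eqref{eq:ram}, $\partial a$ is an element of $C_\omega$ with $|\partial a|\leq p^2$. It does not depend on the lifts, because $N(\chi)\to\infty$. The identity
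\[
p\,d(pzz')=pz\,d(pz')+pz'\,d(pz)
\]
shows that $\partial\colon o_E\to C_\omega$ is a derivation.

By \eqref{eq:direction}, the image of $\chi$ in $\GG/\GG'[p^m]$ is killed by $p^{N(\chi)-m}$ for $\omega$-almost all $\chi$. If $a\in o_{E_m}$, then $a(\chi)$ lies in the extension of $K'$ generated by this image. Now \eqref{eq:ram} gives $|\partial a|\leq p^{2-m}$. Hence $\partial$ induces an $o_E$-linear map
\[
\Omega_{o_E/o_{E_m}}\longrightarrow C_\omega/p^{m-2}o_{C_\omega}.
\]
It sends $\alpha_i$ to the class of $(p^{N(\chi)}\chi^*\alpha_i)_\chi$. By (F2) this is the class of $(\langle e_\chi,\alpha_i\rangle)_\chi=\langle e,\alpha_i\rangle$. This proves the claim.

The same argument applies to $\gamma\omega$ for $\gamma\in G_K$, since its direction $\gamma e$ also lies in $T_p\GG'$. So the claim holds with $\gamma e$ in place of $e$. By (F2) for $\GG'$, there are $\gamma_1,\dots,\gamma_r\in G_K$ such that the matrix $(\langle\gamma_je,\alpha_i\rangle)_{i,j}$ is invertible over $\Cp$. Consequently there is a constant $C$, independent of $m$, such that every relation $\sum c_i\alpha_i=0$ in $\Omega_{o_E/o_{E_m}}$ has $\max_i\norm{c_i}\leq Cp^{-m}$. Lemma \ref{lem:different} now gives
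\[
\norm{\Tr_mf}\leq p\,C^rp^{-mr}\norm{f}\qquad\text{for all }f\in E.
\]
Lemma \ref{lem:criterion} concludes the proof.
\end{proof}

\section{Separate interpolation}\label{sec:separate}
Here we apply Theorem \ref{thm:main} to a reducible variety.

\begin{proof}[Proof of Theorem \ref{thm:separate}]
Let $\frg_i$ be the Lie algebra of $\GG_i$. Let $X$ be the union of the coordinate subspaces $\frg_i$ in $\frg_1\times\dots\times\frg_k$, and let $u\colon X\to\frg$ be the sum map. Then $X$ is geometrically connected. A homomorphism which kills every $\frg_i$ kills every $T_i$ and hence is zero. So $u$ is nondegenerate.

The part of $\frX_{\Cp}$ over $\frg_i$ is the disjoint union of the cosets $\chi+\frY_{i,\Cp}$ for $\chi\in T/T_i$, where $\frY_i$ is the generic fibre of $\GG_i$. A function on $X$ is a family of functions on the $\frg_i$ which agree at the origin. As $\frX\to X^\an$ is \'etale, a function on $\frX_{\Cp}$ is likewise a family of functions on these cosets which agree at the points of $T$. So the given power series define a function $f$ on $\frX_{\Cp}$ with $\norm{f}\leq1$ and $f|_T=\Phi$.

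Since $\Phi$ is equivariant and $f$ is determined by its values on $T$, the function $f$ is $G_K$-invariant. By the Ax--Sen--Tate theorem it lies in $\OO(\frX)^\circ$, which is $\Lambda$ by Theorem \ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
Theorem \ref{thm:torus} also determines the bounded functions when $X=\Spec(K[\partial]/I)$ is geometrically connected but degenerate. Let $\Gamma_0$ be the group of all $a\in\Gamma$ such that $\partial_a$ is constant on $X$. Each geometric component of $\frX_I$ has a point over a finite extension $K'$. It is a translate of a variety of characters of $\Gamma/\Gamma_0$ to which the theorem applies. So its ring of functions bounded by $1$ is isomorphic to $o_{K'}\llbracket\Gamma/\Gamma_0\rrbracket$.

The results of section \ref{sec:norm} concern functions over $\Cp$, but Theorem \ref{thm:main} fails over $\Cp$. Indeed, for the curve of Schneider and Teitelbaum with $L\neq\Qp$, the operator $\psi$ preserves integral measures but does not preserve $\OO(\frX_{\Cp})^\circ$ \cite[\S1.4]{AB}.

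One can form $\frX$ for an arbitrary rigid space $X$. Then (1) forces $\OO(X)^\circ=o_K$, so the theorem fails when $X$ is an open disc. We used algebraicity for three things: chains of curves, the limit $h_n\to1$ in Lemma \ref{lem:walk}, and the compactness of $B$. We do not know whether, for a general reduced rigid space, $\OO(X)^\circ=o_K$ together with (2) implies (1).

\section{AI usage}
This article, including its proofs, was written by an AI system.

\end{document}
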